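# Optimal monitoring schemes for reaction times under a deadline

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monitoring scheme is often useful only if it reacts within $L$ observations of a structural break. For $L>1$, the optimal trade-off between the worst-case probability of missing this deadline and the false alarm rate has been unknown, even asymptotically. For long deadlines, this paper determines the trade-off with its exact constant and constructs a scheme that attains it. For a change between two fixed laws, the widely used finite moving average, FMA, rule is shown to be strictly suboptimal, but to lose at most the universal factor $4\sqrt e$ in average run length. The efficiency of Page's CUSUM at a fixed miss probability tends to zero. For fixed deadlines, the FMA rule is asymptotically optimal under a tail condition. Applications to ARMA residuals are given.

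## 1. Introduction

The classical measure of quality in sequential change-point analysis is the mean delay, for which the CUSUM of Page [16] is optimal (Lorden [12], Moustakides [14]). In navigation and other safety-critical applications, however, an alarm that comes more than $L$ observations after the break counts as a failure. The relevant quantity is then the distribution function of the reaction time at $L$. This formulation goes back to Bojdecki [4] and Bakhache and Nikiforov [3].

For $L=1$, the Shewhart rule is optimal (Pollak and Krieger [17], Moustakides [15]). For $L>1$, the standard procedure is the FMA rule. Upper bounds on its error probabilities, and optimizations of such bounds among window-limited CUSUMs, can be found in Guépié *et al.* [10], Egea-Roca *et al.* [7] and Mana *et al.* [13]. Numerical comparisons are in Sokolov *et al.* [20]. Tartakovsky *et al.* [24] treated geometrically distributed deadlines and pointed out that the problem for a deterministic deadline is open even asymptotically. Huang and Veeravalli [11] obtained order bounds in a related finite-horizon problem.

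The closest work is Tajer and Heydari [23]. They optimize a weighted average over break dates exactly, using a stopping boundary in $L-1$ variables. For the worst-case criteria, they obtain first-order optimality of the detection probability when $L$ grows beyond $\log\gamma/I$, where $\gamma$ is the average run length and $I$ the Kullback–Leibler information. The results below identify the optimal worst-case miss probability and run length up to a factor $1+o(1)$. They cover the critical range $L\sim\log\gamma/I$ as well as exponentially small miss probabilities.

The treatment of ARMA residuals follows Aue *et al.* [1], who built on Aue and Horváth [2]. There, a break is converted into a drift of the residuals, which settles after a transient. The event that no alarm has occurred by a given time is written in terms of the maximum of the detector, and this maximum is localized. In [1], these steps give limit laws for particular CUSUM schemes. Here, a maximum is also localized, at the finer scale of a local limit theorem, and this is combined with an optimal stopping bound that holds for all schemes. The optimal scheme turns out to be a moving likelihood ratio, corrected by a factor that depends only on the oldest observations in the window.

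Three further ideas are borrowed. The correction is an index in the spirit of Gittins [9]. The use of tilting and local limit theorems for scan statistics follows Siegmund and Yakir [19]. The shift identity in Section 5.4 is a discrete form of one in Dieker and Yakir [6].

Section 2 sets out the model. The main results are in Section 3, applications in Section 4 and proofs in Section 5.

## 2. The model

Let $(X_t\colon t\in\mathbb Z)$ be independent. Under the in-control measure $P$, each $X_t$ has law $F$. Under $P_k$, $k\ge0$, the law of $X_t$ is $F$ for $t\le k$, and the law of $X_{k+j}$ is $F_j$ for $j\geq1$. These laws are known and mutually absolutely continuous. Put $\ell_j=\log(dF_j/dF)$ for $j\ge1$ and $\ell_j=0$ for $j\le0$. The observations with $t\le0$ form a training period, which serves to fill the first window. Only $F_1,\dots,F_L$ will matter, so the break may be transient.

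This model describes the residuals of a causal and invertible ARMA process $\phi(B)(Y_t-\mu_t)=\vartheta(B)e_t$ with known in-control parameters,
$$X_t=\phi(B)\vartheta(B)^{-1}(Y_t-\mu_0).$$
A break in the law of the innovations $e_t$ gives $F_1=F_2=\cdots$. A mean break of size $\delta$ gives $X_{k+j}=e_{k+j}+\delta_j$, where $\delta_j$ converges to the drift $\delta\phi(1)/\vartheta(1)$ of [1]. For an AR($p$) process, $\delta_j$ equals this drift for $j>p$.

Let $\mathcal F_t$ be generated by $(X_s\colon s\le t)$ and an independent randomization. A scheme is an $(\mathcal F_t)$-stopping time $\tau\in\{1,2,\dots,\infty\}$. Its average run length is $E\tau$. Its worst-case miss probability is measured by
$$M(\tau)=\sup_{k\ge0}P_k(\tau>k+L\mid\tau>k)\quad\text{or}\quad M^\circ(\tau)=\sup_{k\ge0}\operatorname{ess\,sup}P_k(\tau>k+L\mid\mathcal F_k),$$
where conditioning events of probability zero are omitted. Clearly $M\le M^\circ$. The moving likelihood ratio
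$$\Lambda_t=\exp\sum_{j=1}^L\ell_j(X_{t-L+j})$$
expresses the distribution of the reaction time under the in-control measure:
$$P_k(\tau>k+L)=E[\Lambda_{k+L};\,\tau>k+L].\tag{2.1}$$

## 3. Monitoring schemes and their optimality properties

### 3.1. Fixed deadlines

The FMA rule is $\tau^F(y)=\min\{t\ge1\colon\Lambda_t>y\}$. Let $\beta_j(\alpha)$ be the power of the most powerful level-$\alpha$ test of $P$ against $P_0$ based on $X_1,\dots,X_j$.

**Theorem 3.1.** *Let $\gamma\ge2L$.*

(a) *Every scheme with $E\tau\ge\gamma$ satisfies $1-M^\circ(\tau)\le1-M(\tau)\le\sum_{j=1}^L\beta_j(1/\gamma)$.*

(b) *If $P(\Lambda_L>y)=1/(\gamma+2L)$, then $\tau^F=\tau^F(y)$ satisfies $P(\tau^F=t\mid\tau^F\ge t)\le1/\gamma$ for all $t$. Hence $E\tau^F\ge\gamma$. Moreover,*
$$1-M^\circ(\tau^F)\ge\frac{\gamma}{\gamma+2L}\,\beta_L(1/\gamma).$$

*In particular, suppose that $\Lambda_L$ has a continuous law and that*
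$$\beta_j(\alpha)=o(\beta_L(\alpha))\quad(\alpha\to0)\qquad\text{for all }j<L.\tag{3.1}$$
*Then the FMA rule maximizes both $1-M$ and $1-M^\circ$ up to a factor $1+o(1)$ as $\gamma\to\infty$.*

The constraint used in [24] is $\sup_uP(\tau\le u+m\mid\tau>u)\le\alpha$. It implies $E\tau\ge m(1-\alpha)/\alpha$, and the rule in (b) satisfies it when $\gamma=m/\alpha$. Since the $\beta_j$ are concave, Theorem 3.1 solves the problem of [24] as $\alpha\to0$ under the stated conditions. These are checked for Gaussian models in Section 4.

### 3.2. The optimal run length for long deadlines

Under a fixed deadline, the detection probability vanishes as $\gamma\to\infty$. Reliable detection therefore requires $L\to\infty$. Let $\epsilon_L$ be the permitted miss probability and put
$$\Gamma=\sup\{E\tau\colon M(\tau)\le\epsilon_L\}.$$

**Assumption 3.1.** The following conditions hold.

(a) There is a fixed $p\ge0$ such that $\ell_j=\ell$ for all $j>p$, and $\ell(X_1)$ is not concentrated on a set of the form $a+b\mathbb Z$.

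(b) The functions $\psi_j(u)=Ee^{u\ell_j(X_1)}$ are finite on an open interval containing $[0,1]$.

(c) $\limsup\epsilon_L<1$ and $L^{-1}\log(1/\epsilon_L)\to r\in[0,-E\ell(X_1))$.

By Stein's lemma, $-E\ell(X_1)$ is the largest miss exponent of a fixed-level test with known break date. Write $\psi=\psi_{p+1}$ and $\lambda=\log\psi$. Let $\theta\in(0,1]$ be the unique solution of
$$(\theta-1)\lambda'(\theta)-\lambda(\theta)=r,$$
so that $\theta=1$ if and only if $r=0$. The benchmark is the Neyman–Pearson test for one window, with threshold and size
$$c_L=\min\{c\colon P_0(\Lambda_L\le c)\ge\epsilon_L\},\qquad a_L=P(\Lambda_L>c_L).$$

To construct the optimal scheme, note that for $j+p\le L$,
$$\Lambda_{t+j}=\Lambda_t\,w_{t,j}\exp\sum_{i=1}^j\ell(X_{t+i}),\qquad w_{t,j}=\exp\sum_{i=1}^{j+p}(\ell_{i-j}-\ell_i)(X_{t-L+i}).\tag{3.2}$$
The weights $w_t=(w_{t,1},w_{t,2},\dots)$ are known at time $t$. They describe the effect of the observations that are about to leave the window.

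For positive weights $w$ and independent $X_i'$ with law $F$, put $R_0=1$ and $R_j=w_j\exp\sum_{i\le j}\ell(X_i')$. Define
$$G_n(w)=\inf_\sigma\frac{A_\sigma}{D_\sigma},\qquad A_\sigma=E\sum_{j=0}^{\sigma-1}R_j,\qquad D_\sigma=P(\sigma=n+1),\tag{3.3}$$
where $\sigma\in\{1,\dots,n+1\}$ ranges over the stopping times of $(X_i')$. The sequence $G_n$ is nondecreasing, and its limit is denoted by $G_\infty$. With $n=\lceil\log^2L\rceil$, the *corrected rule* is
$$\tau^C(y)=\min\{t\ge1\colon J_t>y\},\qquad J_t=\Lambda_tG_n(w_t).$$
Let $\Gamma^C$ and $\Gamma^F$ be defined like $\Gamma$, with the supremum restricted to the rules $\tau^C(y)$ and $\tau^F(y)$, respectively.

The limiting constants are determined by the two ends of a window. Let $F_j^\theta$ have density $e^{\theta\ell_j}/\psi_j(\theta)$ with respect to $F$. Take independent variables with
$$(\xi_i,\xi_i')\sim F\otimes F_{p+1}^\theta\quad(i\le0),\qquad(\xi_i,\xi_i')\sim F_i^\theta\otimes F\quad(i\ge1).$$
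For $s\in\mathbb Z$, set
$$W_s=\exp\sum_i(\ell_{i-s}-\ell_i)(\xi_i),\qquad V_s=W_s\exp\sum_i\big(1_{\{i\le s\}}-1_{\{i\le0\}}\big)\ell(\xi_i'),$$
$$U_s=V_s\,G_\infty(W_{s+1}/W_s,\,W_{s+2}/W_s,\dots).$$
Both sums have finitely many nonzero terms. Put $U_-=\sup_{s<0}U_s$ and $U_*=\max(U_0,U_-)$, and define $V_-$ and $V_*$ likewise. For $Z\ge1$, let $\langle Z\rangle=(EZ^{\theta-1})^{1/(\theta-1)}$, read as $\exp E\log Z$ if $\theta=1$. Finally, let
$$\kappa=\frac{E(U_0^\theta-U_-^\theta)^+}{\langle U_*\rangle^\theta},\qquad H=E(1-V_-^\theta)^+,\qquad\kappa_F=\frac{H}{\langle V_*\rangle^\theta}.$$

**Theorem 3.2.** *Under Assumption 3.1, $0<\kappa\le\kappa_F\le1$, and the following hold as $L\to\infty$.*

(a) $\Gamma\sim\Gamma^C\sim1/(\kappa a_L)$.

(b) $\Gamma^F\sim1/(\kappa_Fa_L)$.

(c) *Let $L\le m=o(1/a_L)$. Among schemes with $M(\tau)\le\epsilon_L$, the infima of both $\sup_uP(\tau\le u+m\mid\tau>u)$ and $\sup_uP(u<\tau\le u+m)$ are asymptotic to $m\kappa a_L$. The corrected rule attains this value asymptotically.*

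Thus the corrected rule is asymptotically optimal under each of the three usual false alarm constraints.

### 3.3. Efficiency of the FMA rule and of Page's CUSUM

The next two results concern a change between two fixed laws, that is, $p=0$.

**Theorem 3.3.** *Let Assumption 3.1 hold with $p=0$.*

(a) *The efficiency $\kappa/\kappa_F=\lim\Gamma^F/\Gamma$ satisfies*
$$\frac1{4\sqrt e}\le\frac{\kappa}{\kappa_F}<1,$$
*and it exceeds $1/3$ if $\theta=1$.*

(b) *There are FMA rules with $M^\circ(\tau^F)\le\epsilon_L$ and $\liminf E\tau^F/\Gamma\ge1/(4\sqrt e)$.*

(c) *Subject to $E\tau\ge1/(\kappa a_L)$, the infimum of $M(\tau)$ over all schemes is asymptotic to $\epsilon_L$. Over FMA rules it is asymptotic to $(\kappa_F/\kappa)^{(1-\theta)/\theta}\epsilon_L$. If $\theta=1$, both statements also hold for $M^\circ$.*

Let $\Gamma^P$ be the analogue of $\Gamma^F$ for Page's rule
$$\tau^P(y)=\min\Big\{t\ge1\colon\max_{0\le k<t}\sum_{i=k+1}^t\ell(X_i)>\log y\Big\}.$$

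**Theorem 3.4.** *Let Assumption 3.1 hold with $p=0$ and $\epsilon_L=\Phi(z)$ for a fixed $z\in\mathbb R$, where $\Phi$ is the standard normal distribution function. With $\lambda_i=\lambda^{(i)}(1)$,*
$$\log\Gamma=L\lambda_1+z\sqrt{L\lambda_2}+\tfrac12\log(2\pi L\lambda_2)+\frac{z^2}2+\frac{\lambda_3(z^2-1)}{6\lambda_2}-\log\kappa+o(1).$$
*Moreover, $\Gamma^P/\Gamma=O(L^{-1/2})$.*

Three comments follow. First, at equal run length, the FMA rule has asymptotically minimal miss probability $M$ exactly when that probability is not exponentially small. At equal miss probability, it always loses a constant factor in run length. This factor is below $6.6$ for every pair of laws covered by Assumption 3.1, under either criterion.

Second, the expansion in Theorem 3.4 differs from Strassen's [22] fixed-sample expansion only by $-\log\kappa\ge0$. Monitoring for an unknown break date therefore costs no logarithmic term, whereas Page's CUSUM loses at least $\frac12\log L-O(1)$.

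Third, some cases are not settled here. For $M^\circ$, the optimal run length is determined only up to the factor $4\sqrt e$. For fixed $L$ without (3.1), only the bounds of Theorem 3.1 are obtained. Long deadlines are not treated for mean breaks with a moving average part, whose transient is infinite.

## 4. Applications

### 4.1. Scale breaks

Consider a Gaussian ARMA process whose innovation variance rises from $\sigma_0^2$ to $\sigma_0^2/\omega$, where $0<\omega<1$. Then $p=0$, and $\psi(u)$ is finite for $u(1-\omega)<1$, so parts (a) and (b) of Assumption 3.1 hold. The tails of the chi-squared laws give
$$\beta_j(\alpha)\asymp\alpha^\omega|\log\alpha|^{(j/2-1)(1-\omega)},$$
which verifies (3.1). Hence all four theorems apply.

The FMA rule is a moving sum of squared residuals, and at a given run length it does not depend on $\omega$. For fixed $L$, one rule is thus asymptotically optimal for every variance increase. Such simultaneous optimality was anticipated in [24, Section IV].

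### 4.2. Mean breaks

For a mean break in a Gaussian ARMA process,
$$\beta_j(\alpha)=\Phi\big(\Phi^{-1}(\alpha)+s_j\big),\qquad s_j^2=\sigma_0^{-2}\sum_{i\le j}\delta_i^2.$$
Condition (3.1) holds whenever $\delta_L\ne0$. For an AR($p$) process, Theorem 3.2 applies as well, with
$$\theta=1-\frac{\sigma_0\sqrt{2r}}{|\delta\phi(1)|},\qquad a_L=\Phi\big(-s_L-\Phi^{-1}(\epsilon_L)\big).$$

## 5. Proofs

### 5.1. Preliminaries

**Lemma 5.1.** *Let $\tau=\min\{t\ge1\colon J_t>y\}$, where $J_t$ is a fixed function of $X_{t-L+1},\dots,X_t$. If $\alpha_0=P(J_t>y)\le1/(4L)$, then for all $t$,*
$$P(\tau=t\mid\tau\ge t)\le\alpha_0/(1-2L\alpha_0)\le2\alpha_0.$$

*Proof.* By independence, $P(\tau=t)\le\alpha_0P(\tau>t-L)$. If the claim holds before time $t$, then $P(\tau\ge t)\ge(1-2L\alpha_0)P(\tau>t-L)$. The claim follows by induction. ∎

**Lemma 5.2.** *For $k\le n$, $b\in(0,1]$ and $\delta>0$,*
$$1\le G_k\le G_n,\qquad G_n^b\le4\sum_{j=0}^nER_j^b,\qquad\frac1{G_k}-\frac1{G_n}\le\delta+\delta^{-b}\sum_{j=k+1}^nER_j^b.$$

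*Proof.* Always $A_\sigma\ge1\ge D_\sigma$. Replacing $\sigma$ by $\min(\sigma,k+1)$ and $n$ by $k$ cannot increase $A_\sigma$ or decrease $D_\sigma$. This proves the first claim.

For the second, let $x^b=2\sum_{j=0}^nER_j^b$, and stop as soon as $R_0+\dots+R_j>x$. Then $A_\sigma\le x$. Markov's inequality and the subadditivity of $u\mapsto u^b$ give $D_\sigma\ge1/2$.

For the third, take any $\sigma$ for the horizon $k$. On $\{\sigma=k+1\}$, extend it by stopping as soon as $R_{k+1}+\dots+R_j>\delta$. With $\zeta=\delta^{-b}\sum_{j=k+1}^nER_j^b$, this gives
$$1/G_n\ge(D_\sigma-\zeta)/(A_\sigma+\delta)\ge D_\sigma/A_\sigma-\delta-\zeta.\qquad∎$$

The following local limit theorem is due to Stone [21]; see also Borovkov [5, Sections 8.7 and 9.3].

**Proposition 5.1.** *Let Assumption 3.1(a) hold. Let $S_k^u$ be a sum of $k$ independent copies of $\ell(X)-\lambda'(u)$, where $X$ has law $e^{u\ell}dF/\psi(u)$. For each $h>0$, as $k\to\infty$,*
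$$\sqrt{2\pi k\lambda''(u)}\,P(x<S_k^u\le x+h)-h\,e^{-x^2/(2k\lambda''(u))}\to0,$$
*uniformly in $x\in\mathbb R$ and in $u$ from compact subsets of the interior of $\{\psi<\infty\}$.*

### 5.2. Proof of the result in Section 3.1

*Proof of Theorem 3.1.* (a) Given $\tau>k$, the event $\{\tau=k+j\}$ is a randomized test based on $X_{k+1},\dots,X_{k+j}$. Hence
$$1-M(\tau)\le\sum_{j=1}^L\beta_j\big(P(\tau=k+j\mid\tau>k)\big).$$
Average over $0\le k<N$ with weights $P(\tau>k)/E\min(\tau,N)$. Each $\beta_j$ is concave and nondecreasing, and $\sum_kP(\tau=k+j)\le1$. The average is therefore at most $\sum_j\beta_j(1/E\min(\tau,N))$. Now let $N\to\infty$.

(b) Lemma 5.1 gives the first assertion. Since $\Lambda_{k+L}$ is independent of $\mathcal F_k$,
$$1-M^\circ(\tau^F)\ge P_0(\Lambda_L>y)=\beta_L\big(1/(\gamma+2L)\big).$$
Concavity of $\beta_L$ completes the proof. ∎

### 5.3. Proofs of the results in Section 3.2

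Write $c=c_L$, $\epsilon=\epsilon_L$ and $K=L^2$. Throughout, $L$ is large and $C$ denotes constants that do not depend on $L$.

Cramér's theorem and the central limit theorem under $P_0$ give $L^{-1}\log c\to\lambda'(\theta)$ and $\log c\le L\lambda'(1)+O(\sqrt L)$. The solution $\theta_L$ of $L\lambda'(\theta_L)=\log c$ therefore satisfies $\theta_L\to\theta$ and $\theta_L\le1+O(L^{-1/2})$. Put
$$b=\theta_L/2,\qquad\Psi=E\Lambda_L^{\theta_L},\qquad d=\frac{c^{-\theta_L}\Psi}{\sqrt{2\pi L\lambda''(\theta)}},\qquad d\tilde P=\Psi^{-1}\Lambda_L^{\theta_L}\,dP.$$
Since $\theta\lambda'(\theta)>\lambda(\theta)$, the quantity $d$ decays exponentially in $L$. Furthermore,
$$\epsilon\le Cc^{1-\theta_L}\Psi\le C\sqrt L\,cd.\tag{5.1}$$
For $\theta_L\le1$, this follows from $\epsilon\le E[\Lambda_L;\Lambda_L\le c]$. For $\theta_L>1$, Taylor's formula gives $\log(c^{1-\theta_L}\Psi)=O(1)$.

Lemmas 5.3–5.6 are stated for the corrected rule. They hold with the same proofs for the FMA rule, on replacing $G_n,J,U,\kappa,\Gamma^C$ by $1,\Lambda,V,\kappa_F,\Gamma^F$.

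**Lemma 5.3.** *Let $Q_{u,t}=E[\Lambda_t^b\mid\mathcal F_u]$ for $u\le t$. There is $\rho<1$ such that*
$$\|Q_{u,t}\|_2\le C\rho^{\min(t-u,L)}\Psi^{1/2},\tag{5.2}$$
$$E[\Lambda_t^bJ_{t-s}^b]\le C\rho^{\min(s,L)}\Psi\quad(s\ge0),\qquad\sum_{n<s\le K}E[J_t^bJ_{t-s}^b]=o(c^{2b}d).\tag{5.3}$$

*Proof.* With $k=\min(t-u,L)$, independence gives
$$\|Q_{u,t}\|_2^2=\Psi\prod_{j=L-k+1}^L\frac{\psi_j(b)^2}{\psi_j(2b)}.$$
Each factor is at most one. Those with $j>p$ converge to $\psi(\theta/2)^2/\psi(\theta)<1$. This proves (5.2).

By Lemma 5.2 and (3.2),
$$\Lambda_t^b\le J_t^b\le4\sum_{j=0}^nQ_{t,t+j},\tag{5.4}$$
so $\|J_t^b\|_2\le C\Psi^{1/2}$. Condition on $\mathcal F_{t-s}$ and apply the Cauchy–Schwarz inequality. This gives the first bound in (5.3), and $E[J_t^bJ_{t-s}^b]\le Cn\rho^n\Psi$ for $s>n$. The second bound follows because $\Psi=O(\sqrt L\,c^{2b}d)$ and $\rho^n$ decays faster than any power of $L$. ∎

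Call $X_t$ an *edge variable* if $t\le n+p$ or $t>L-n$. By (3.2), the ratios in the next lemma depend only on edge variables.

**Lemma 5.4.** *Put $\Sigma=\sum_{s\in\mathbb Z}V_s$. Under $\tilde P$, jointly for both rules,*
$$\Big(\frac{J_L}{\Lambda_L},\ \max_{1\le s\le n}\frac{J_{L-s}}{\Lambda_L},\ \sum_{|s|\le n}\frac{\Lambda_{L+s}}{\Lambda_L}\Big)\to(U_0,U_-,\Sigma)\quad\text{in distribution}.$$
*The three components have bounded $b$th moments, and $(J_L/\Lambda_L)^{\theta_L}$ is uniformly integrable.*

*Proof.* By (5.3), for $0\le s\le n$,
$$\tilde E(J_{L-s}/\Lambda_L)^b+\tilde E(\Lambda_{L+s}/\Lambda_L)^b\le C\rho^s.$$
This gives the moment bounds and reduces the convergence to finitely many values of $s$.

Under $\tilde P$, any fixed finite collection of pairs $(X_i,X_{L+i})$ converges in total variation to the corresponding pairs $(\xi_i,\xi_i')$. Convergence therefore holds when $G_n$ is replaced by $G_k$ with $k$ fixed.

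At $w=w_{L-s}$, the term $ER_j^b$ of Lemma 5.2 equals
$$(Q_{L-s,L-s+j}/\Lambda_L^b)\,(\Lambda_L/\Lambda_{L-s})^b.$$
By (5.2), the first factor has $L^2(\tilde P)$-norm at most $C\rho^j$. The second factor is tight and does not depend on $j$. Hence $1/G_k-1/G_n\to0$ in probability as $k\to\infty$, uniformly in $L$. As $G_n(w_{L-s})$ is tight, the convergence follows, with finite limits.

For uniform integrability, use (5.4). The terms $Q_{L,L+j}/\Lambda_L^b$ have $L^2(\tilde P)$-norms at most $C\rho^j$, so it suffices to treat a fixed $j$. The moment of order $2+2\delta$ of that term is a bounded multiple of
$$\prod_{i=1}^{j+p}E\exp\{(1+\delta)\theta_L\ell_{i-j}(X_1)-\delta\theta_L\ell_i(X_1)\}.$$
For small $\delta>0$, this is bounded by Hölder's inequality and Assumption 3.1(b). ∎

Let $g(z)=\int_1^zu^{-\theta}du$. For $Z\geq 1$ with $E\log Z<\infty$, the function $z\mapsto Eg(z/Z)$ is strictly increasing and vanishes at $z=\langle Z\rangle$.

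**Lemma 5.5.** *Let $\chi_L\ge0$ and $Z_L>0$ be functions of the edge variables. Suppose that $(\chi_L,Z_L)\to(\chi,Z)$ in distribution under $\tilde P$, where $0<Z<\infty$.*

(a) *If $\chi_LZ_L^{\theta_L}$ is uniformly integrable under $\tilde P$, then*
$$E[\chi_L;\Lambda_LZ_L>c]=(d/\theta)\{E[\chi Z^\theta]+o(1)\}.$$
*In particular, $a_L\sim d/\theta$.*

(b) *If $Z_L$ is bounded away from zero and $\tilde EZ_L^b$ is bounded, then*
$$E[\Lambda_L;\Lambda_LZ_L\le c]=\epsilon+cd\{Eg(1/Z)+o(1)\}.$$

*Proof.* Let $\nu_L$ be $\sqrt{2\pi L\lambda''(\theta)}$ times the conditional law of $\log(\Lambda_L/c)$ under $\tilde P$, given the edge variables. The variable $\log(\Lambda_L/c)$ is a sum of $L-2n-p$ centered terms as in Proposition 5.1, plus an independent edge term of order $O_{\tilde P}(\sqrt n)$.

Hence $\nu_L(I)\le C$ for all unit intervals $I$, and $\nu_L(I)\to|I|$ in probability for each bounded interval. By monotonicity, this convergence is uniform over the subintervals of a compact set.

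For (a), write
$$E[\chi_L;\Lambda_LZ_L>c]=d\,\tilde E\Big[\chi_L\int_{x>-\log Z_L}e^{-\theta_Lx}\nu_L(dx)\Big].$$
The integral is at most $CZ_L^{\theta_L}$, and it equals $Z_L^\theta/\theta+o_{\tilde P}(1)$.

For (b), write, with an oriented integral,
$$E[\Lambda_L;\Lambda_LZ_L\le c]-E[\Lambda_L;\Lambda_L\le c]=cd\,\tilde E\int_0^{-\log Z_L}e^{(1-\theta_L)x}\nu_L(dx).$$
This integral equals $g(1/Z_L)+o_{\tilde P}(1)$. Its modulus is at most $CZ_L^{b/2}$, which is uniformly integrable. Finally, the definition of $c$ gives
$$0\le E[\Lambda_L;\Lambda_L\le c]-\epsilon\le cd\,\tilde E\nu_L(\{0\})=o(cd).\qquad∎$$

The next lemma localizes the maximum of the detector. Define
$$\alpha_N(y)=P\Big(J_L>y\ge\max_{1\le s\le N}J_{L-s}\Big),\qquad M_N(y)=E\Big[\Lambda_L;\max_{0\le s\le N}J_{L-s}\le y\Big],$$
where an empty maximum is zero.

**Lemma 5.6.** *Let $y=cz$ with $z>0$ fixed. Then $\alpha_0(y)=O(d)$ and $M_0(y)=\epsilon+O(cd)$. Uniformly in $n\le N\le K$,*
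$$\alpha_N(y)=a_L\{z^{-\theta}E(U_0^\theta-U_-^\theta)^++o(1)\},\qquad M_N(y)=\epsilon+cd\{Eg(z/U_*)+o(1)\}.\tag{5.5}$$
*Moreover, $a_L\Gamma^C\to1/\kappa\in(0,\infty]$.*

*Proof.* For $N=0$ and $N=n$, apply Lemmas 5.4 and 5.5, using
$$P(\Lambda_LZ>c\ge\Lambda_LZ')=P(\Lambda_LZ>c)-P(\Lambda_L\min(Z,Z')>c).$$
For $N>n$, (5.3) gives
$$0\le\alpha_n-\alpha_N\le y^{-2b}\sum_{n<s\le K}E[J_L^bJ_{L-s}^b]=o(d),$$
$$0\le M_n-M_N\le y^{1-2b}\sum_{n<s\le K}E[\Lambda_L^bJ_{L-s}^b]=o(cd).$$
This proves (5.5).

Now let $\tau=\tau^C(y)$. By (2.1) and independence,
$$P_k(\tau>k+L)\le M_n(y)P(\tau>k-n),\qquad P(\tau=t)\le\alpha_n(y)P(\tau>t-L-n)\quad(t>n).$$
Lemma 5.1, (5.1) and the exponential decay of $d$ then yield
$$M(\tau)\le M_n(y)+o(cd),\qquad\sup_{t>n}P(\tau=t\mid\tau\ge t)\le(1+o(1))\alpha_n(y).\tag{5.6}$$
Since $P(\tau\le n)\to0$, it follows that $E\tau\ge(1+o(1))/\alpha_n(y)$. If $z>\langle U_*\rangle$, then $M(\tau)\le\epsilon$ for large $L$. Letting $z\downarrow\langle U_*\rangle$ gives $\liminf a_L\Gamma^C\ge1/\kappa$.

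Conversely, let $z<\langle U_*\rangle$. A rule with threshold at least $y$ has $P_0(\tau>L)\ge M_{L-1}(y)>\epsilon$, so it violates the constraint. For a rule with threshold at most $y$, the independence of $J_{u+L},\dots,J_{u+K}$ from $\mathcal F_u$ gives
$$P(\tau\le u+K\mid\tau>u)\ge\sum_{N=n}^{K-L}\alpha_N(y)\qquad(u\ge0).$$
Hence $E\tau\le K/\sum_{N=n}^{K-L}\alpha_N(y)$. Now let $z\uparrow\langle U_*\rangle$. ∎

It remains to bound arbitrary schemes. For a price $y>0$ and a stopping time $\sigma\in\{L,\dots,K+1\}$ of $X_1,X_2,\dots$, put
$$\operatorname{cost}(\sigma)=E\Big[\sum_{t=L}^{\sigma-1}\Lambda_t+y1_{\{\sigma\le K\}}\Big],\qquad v(y)=\inf_\sigma\operatorname{cost}(\sigma).$$

**Lemma 5.7.** *If $M(\tau)\le\epsilon$, then for all $u\ge0$ with $P(\tau>u)>0$,*
$$P(\tau\le u+K\mid\tau>u)\ge(v(y)-K\epsilon)/y.$$
*Consequently, $\Gamma\le Ky/(v(y)-K\epsilon)$ whenever $v(y)>K\epsilon$. Moreover,*
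$$\limsup a_L\Gamma\le\langle\Sigma\rangle<\infty.\tag{5.7}$$

*Proof.* Given $\mathcal F_u$ and $\tau>u$, the variable $\min\{\max(\tau-u,L),K+1\}$ is a stopping time of the shifted sequence. Therefore
$$v(y)P(\tau>u)\le\sum_{t=L}^KE[\Lambda_{u+t};\tau>u+t]+yP(u<\tau\le u+K).$$
By (2.1), each term of the sum is at most $\epsilon P(\tau>u)$. This gives the first claim. The second follows from $E\tau\le K\sum_{i\ge0}P(\tau>iK)$.

For (5.7), take $y=c\langle\Sigma\rangle$. A stopping time pays either at least $y$ or the whole sum, so
$$v(y)\ge E\min\Big(y,\sum_{s=L}^K\Lambda_s\Big)\ge\sum_{t=L}^KE\Big[\Lambda_t\min\Big(1,\frac y{S_t'+S_t''}\Big)\Big],$$
where $S_t'=\sum_{|s-t|\le n}\Lambda_s$ and $S_t''=\sum_{n<|s-t|\le K}\Lambda_s$. Dropping $S_t''$ increases the integrand by at most
$$\min(\Lambda_t,y)\min(1,S_t''/y)\le y^{1-2b}\Lambda_t^b(S_t'')^b,$$
which has expectation $o(cd)$ by (5.3).

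With $Z_L=S_L'/(\Lambda_L\langle\Sigma\rangle)$, the remaining expectation is
$$E[\Lambda_L;\Lambda_LZ_L\le c]+cE[Z_L^{-1};\Lambda_LZ_L>c].$$
The limit $Z=\Sigma/\langle\Sigma\rangle$ satisfies $Eg(1/Z)=0$ and $EZ^{\theta-1}=1$. Also, $Z_L^{\theta_L-1}\le CZ_L^{b/2}$ is uniformly integrable. By Lemma 5.5, the last display equals $\epsilon+ca_L(1+o(1))$.

Since $L\epsilon=o(Kcd)$ by (5.1), it follows that $v(y)-K\epsilon\ge Kca_L(1+o(1))$. ∎

*Proof of Theorem 3.2.* Lemma 5.6 and (5.7) prove (b), the formula for $\Gamma^C$, and
$$\min(\kappa,\kappa_F)\ge1/\langle\Sigma\rangle>0.\tag{5.8}$$
The bound $\kappa_F\le1$ is immediate, and $\kappa\le\kappa_F$ will follow from (a) and (b). To finish (a), the value $v(y)$ is computed at the price $y=c\langle U_*\rangle$.

*Step 1: a formula for the excess cost.* Define, by backward induction,
$$\mathcal V_{K+1}=0,\qquad\mathcal C_t=\Lambda_t+E[\mathcal V_{t+1}\mid\mathcal F_t],\qquad\mathcal V_t=\min(y,\mathcal C_t).$$
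Thus $\mathcal C_t$ is the cost of continuing at time $t$, and $v(y)=E\mathcal V_L$. Telescoping the terms $E[\mathcal V_t;\sigma\ge t]$ shows that every $\sigma$ satisfies
$$\operatorname{cost}(\sigma)-v(y)=\sum_{t=L}^K\big\{E[(y-\mathcal C_t)^+;\sigma=t]+E[(\mathcal C_t-y)^+;\sigma>t]\big\}.\tag{5.9}$$

*Step 2: the short horizon.* For $t\le K-n$, define $\mathcal C_t^n$ like $\mathcal C_t$, with the horizon $K$ replaced by $t+n$. By (3.2),
$$\mathcal C_t^n-y=\inf_\sigma A_\sigma(\Lambda_t-yD_\sigma/A_\sigma),$$
with $A_\sigma$ and $D_\sigma$ as in (3.3) for $w=w_t$. Since $1\le A_\sigma\le1+\sum_{j\le n}w_{t,j}$,
$$\begin{aligned}\mathcal C_t^n-y&\ge\Lambda_t-y/G_n(w_t)>0&&\text{if }J_t>y,\\ y-\mathcal C_t^n&\ge y/G_n(w_t)-\Lambda_t\ge0&&\text{if }J_t\le y.\end{aligned}\tag{5.10}$$

*Step 3: the distant future is negligible.* For $u\ge t$, put $\zeta_{t,u}=y^{-b}\sum_{s=u}^KQ_{t,s}$. Then
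$$E[\mathcal V_u\mid\mathcal F_t]\le2y\,\zeta_{t,u}^{1/2}.\tag{5.11}$$
This is trivial if $u=K+1$ or $\zeta_{t,u}\ge1$. Otherwise, put $\delta=\zeta_{t,u}^{1/2}$ and stop as soon as $\Lambda_u+\dots+\Lambda_s>\delta y$. The conditional cost is at most $\delta y+y\delta^{-b}\zeta_{t,u}\le2\delta y$.

Backward induction gives $0\le\mathcal C_t-\mathcal C_t^n\le E[\mathcal V_{t+n+1}\mid\mathcal F_t]$. For fixed $\delta\in(0,1]$, (5.11) with $u=t$ shows that $\mathcal C_t>\delta y$ implies $\zeta_{t,t}\ge\delta^2/4$. Hence, by (5.11), Hölder's inequality and (5.2), uniformly in $t\le K-n$,
$$E[\mathcal C_t-\mathcal C_t^n;\mathcal C_t>\delta y]\le Cy\,E\big[\zeta_{t,t+n+1}^{1/2}\zeta_{t,t}^{3/2}\big]\le Cy^{1-2b}K^2\rho^{n/2}\Psi=o(cd).\tag{5.12}$$

*Step 4: conclusion.* Let $\sigma$ be the first $t\in[L,K]$ with $J_t>y$, or $K+1$ if there is none. Consider (5.9) for $t\le K-n$. By (5.10), the first term vanishes and the second is at most $E[\mathcal C_t-\mathcal C_t^n;\mathcal C_t>y]=o(cd)$.

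Since $\mathcal C_t\le\Lambda_t+y$, each of the last $n$ summands is at most $y\alpha_0(y)+M_0(y)=O(\sqrt L\,cd)$. Hence $\operatorname{cost}(\sigma)-v(y)=o(Kcd)$. On the other hand, stationarity, Lemma 5.6 and (5.1) give
$$\operatorname{cost}(\sigma)=\sum_{N=0}^{K-L}\{M_N(y)+y\alpha_N(y)\}=K\{\epsilon+y\kappa a_L+o(cd)\}.\tag{5.13}$$
By Lemma 5.7, uniformly over $u$ and over schemes with $M(\tau)\le\epsilon$,
$$P(\tau\le u+K\mid\tau>u)\ge K\kappa a_L(1+o(1)).\tag{5.14}$$
Thus $\limsup a_L\Gamma\le1/\kappa$, and (a) follows.

For (c), choose integers $i=i_L\ge1$ with $m=o(iK)$ and $iKa_L\to0$. Iterating (5.14) gives $P(\tau\le iK)\ge iK\kappa a_L(1+o(1))$. Covering $(0,iK]$ by $\lceil iK/m\rceil$ intervals of length $m$ proves the lower bound for the unconditional probability, and hence also for the conditional one.

For the upper bound, take the corrected rule with threshold $cz$, where $z>\langle U_*\rangle$. By Lemma 5.1 and (5.6), its conditional probability is at most $2n\alpha_0(cz)+m\alpha_n(cz)(1+o(1))$. The first term is $o(ma_L)$. Now let $z\downarrow\langle U_*\rangle$. ∎

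### 5.4. Proofs of the results in Section 3.3

*Proof of Theorem 3.3.* Put $T_s=V_s^\theta$. For $p=0$, the sequences $(\log T_s)_{s\ge0}$ and $(\log T_{-s})_{s\ge0}$ are independent copies of a nondegenerate random walk with $ET_1=1$. In particular, $T_s\to0$ as $|s|\to\infty$.

Let $T^+=\max_{s\ge0}T_s$ and $T^-=\max_{s\le0}T_s$. By the maximal inequality for nonnegative martingales, $\log T^\pm$ are stochastically dominated by a standard exponential variable $\mathcal E$.

*Step 1: the bound $\langle\Sigma\rangle\le\exp E\log\sum_sT_s$.* This is an equality for $\theta=1$, so let $\theta<1$. Weighting by $T_s$ interchanges the laws of $\xi_i$ and $\xi_i'$ for the indices between $0$ and $s$. Therefore $E[T_sf(V_{s+\cdot}/V_s)]=Ef(V)$ for $f\ge0$.

Put $\pi_s=T_s/\sum_uT_u$. Applying the last identity to $\pi_{-s}f$ and summing over $s$ gives
$$Ef(V)=E\sum_s\pi_sf(V_{s+\cdot}/V_s).$$
The choices $f=\Sigma^{\theta-1}$ and $f=-\log\pi_0$, together with Jensen's inequality, yield
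$$E\Sigma^{\theta-1}=E\Big(\sum_s\pi_s^{1/\theta}\Big)^\theta\ge\exp\Big\{(1-\theta)E\sum_s\pi_s\log\pi_s\Big\}=\exp\Big\{(\theta-1)E\log\sum_sT_s\Big\}.$$
Raising both sides to the negative power $1/(\theta-1)$ proves the bound.

*Step 2: the universal constants.* Independence of the increments gives
$$HT_t=E\Big[\Big(T_t-\sup_{s>t}T_s\Big)^+\,\Big|\,T_0,\dots,T_t\Big].$$
Let $\bar T_t=\max_{0\le s\le t}T_s$. For nonincreasing $f\ge0$, it follows that
$$HE\Big[f(T^+)\sum_{t\ge0}T_t\Big]\le E\sum_{t\ge0}f(\bar T_t)\Big(T_t-\sup_{s>t}T_s\Big)^+=E[f(T^+)T^+].$$
The equality holds because a summand vanishes unless $\bar T_t=T^+$, and the positive parts telescope to $T^+$.

Condition on $T^-$, take $f(x)=1/(x+T^-)$, and add the corresponding inequality for the negative half-line. This gives
$$HE\Big[\sum_{s\in\mathbb Z}T_s\Big/(T^++T^-)\Big]\le1.$$
By (5.8), Step 1 and Jensen's inequality,
$$\frac H\kappa\le\exp E\log(T^++T^-)\le\exp\int_0^1\!\!\int_0^1\log\Big(\frac1u+\frac1{u'}\Big)du\,du'=4\sqrt e.\tag{5.15}$$
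Since $\kappa_F\le H$, this is the general lower bound in (a).

If $\theta=1$, then $\kappa_F=H\exp(-E\log T^-)$. The first inequality in (5.15) and $\log\cosh x\le x^2/2$ give
$$\frac{\kappa_F}\kappa\le2\exp E\log\cosh\Big(\tfrac12\log\frac{T^+}{T^-}\Big)\le2\exp\big\{\tfrac14\operatorname{Var}\log T^+\big\}.$$
Here
$$\operatorname{Var}\log T^+\le E(\log T^+-1)^2\le E\max(1,\mathcal E-1)^2=1+4e^{-2}.$$
Hence $\kappa_F/\kappa\le2\exp(1/4+e^{-2})<3$.

For (b), let $z<1$. The rule $\tau^F(cz)$ has $M^\circ\le P_0(\Lambda_L\le cz)\le\epsilon$. By (5.5) and (5.6), its run length is at least $(1+o(1))z^\theta/(Ha_L)$. Let $z$ tend to one slowly and use (5.15).

*Step 3: $U_0$ is not constant.* Here $U_0=G_\infty(uw)$, where $u=e^{-\ell(\xi_1)}$ is nondegenerate, $w_1=1$, and $w$ depends only on $\xi_2,\xi_3,\dots$. It suffices to show that $G_\infty(uw)$ is strictly increasing in $u$ where it is finite.

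In (3.3), write $A_\sigma=1+uA_\sigma'$, so that $A_\sigma'\ge E[e^{\ell(X_1')};\sigma>1]$. Any $\sigma$ with $A_\sigma/D_\sigma\le2G_\infty(uw)$ has
$$P(\sigma>1)\ge D_\sigma\ge1/(2G_\infty(uw)).$$
Because $e^\ell>0$, this forces $A_\sigma'\ge\delta$ for some $\delta>0$ that does not depend on $n$ or $\sigma$. Thus $G_n(u'w)\le G_n(uw)-(u-u')\delta$ for $u'<u$. Now let $n\to\infty$.

*Step 4: strict suboptimality.* Keep the price $y=c\langle U_*\rangle$, and put $y'=c\langle V_*\rangle$. Let $\sigma'$ be the first $t\in[L,K]$ with $\Lambda_t>y'$, or $K+1$ if there is none. Computing as in (5.13) gives
$$\operatorname{cost}(\sigma')-v(y)=Ky(\kappa_F-\kappa)a_L+o(Kcd).\tag{5.16}$$

The variables $U_0$ and $V_-$ are independent, and $P(V_-<1)>0$ because $H>0$. By Step 3, there is $\eta>1$ such that $P(V_-<1/\eta)>0$ and at least one of the events $\{U_0>\eta^2y/y'\}$ and $\{U_0<\eta^{-2}y/y'\}$ has positive probability. Choose $\eta$ so that these three boundaries carry no mass.

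According to the case, let $B_t$ be the intersection of $\{\max_{1\le s\le n}\Lambda_{t-s}<\Lambda_t/\eta\}$ with
$$\{y'/\eta<\Lambda_t\le y',\ G_n(w_t)>\eta^2y/y'\}\quad\text{or}\quad\{y'<\Lambda_t\le\eta y',\ G_n(w_t)<\eta^{-2}y/y'\}.$$
Lemma 5.5(a), with an indicator as $\chi_L$, gives $\liminf P(B_t)/d>0$. By (5.3), this remains true after removing from $B_t$ the event $\{\max_{n<s\le K}\Lambda_{t-s}>y'\}$. Consider the remaining event for $L\le t\le K-n$.

In the first case, $\sigma'>t$, and (5.10) gives $\mathcal C_t-y\ge(\eta^{-1}-\eta^{-2})y'$.

In the second case, $\sigma'=t$, and (5.10) gives $y-\mathcal C_t^n\ge(\eta^2-\eta)y'$. Here $\mathcal C_t\ge\Lambda_t>y'$. By (5.12), replacing $\mathcal C_t^n$ by $\mathcal C_t$ changes the expectation on this event by $o(cd)$.

In either case, (5.9) shows that $\operatorname{cost}(\sigma')-v(y)\ge\delta Kcd$ for some $\delta>0$. Comparison with (5.16) yields $\kappa<\kappa_F$, which completes (a).

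*Step 5: part (c).* Suppose first that $\theta<1$. The proof of Lemma 5.5 gives
$$\epsilon=cd\,\tilde E\int_{x\le0}e^{(1-\theta_L)x}\nu_L(dx)+o(cd)\sim\frac{cd}{1-\theta}.$$
By the same lemma, replacing $\epsilon$ by $x\epsilon$ for fixed $x>0$ multiplies $c$ asymptotically by $x^{1/(1-\theta)}$, and $a_L$ by $x^{-\theta/(1-\theta)}$. The claim follows from Theorem 3.2, applied to the sequences $x\epsilon_L$.

If $\theta=1$, then for every $z>0$,
$$0\le P_0(\Lambda_L\le cz)=\epsilon+cd(\log z+o(1)),$$
so $cd=o(\epsilon)$. For large fixed $z$, the rule $\tau^F(cz)$ therefore meets the run length constraint with $M^\circ\le\epsilon(1+o(1))$. Conversely, replacing $\epsilon$ by $x\epsilon$ with $x<1$ multiplies $a_L$ by a factor tending to infinity. By Theorem 3.2, no scheme with $M\le x\epsilon$ meets the constraint for large $L$. ∎

*Proof of Theorem 3.4.* The Edgeworth expansion for nonlattice sums (Feller [8, Section XVI.4]) states that, uniformly in $x$,
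$$P_0\big(\log\Lambda_L\le L\lambda_1+x\sqrt{L\lambda_2}\big)=\Phi(x)+\frac{\lambda_3(1-x^2)\Phi'(x)}{6\lambda_2^{3/2}\sqrt L}+o(L^{-1/2}).$$
Hence
$$\log c=L\lambda_1+z\sqrt{L\lambda_2}+\frac{\lambda_3(z^2-1)}{6\lambda_2}+o(1).$$
Taylor's formula gives $c^{1-\theta_L}\Psi\to e^{-z^2/2}$, so that $ca_L\sim cd\sim e^{-z^2/2}/\sqrt{2\pi L\lambda_2}$. The expansion now follows from Theorem 3.2(a).

For Page's rule, put $S_t=\sum_{i=1}^t\ell(X_i)$ and
$$Z_L=\max_{0\le k\le n}e^{-S_k}\max_{L-n\le t\le L}e^{S_t-S_L}.$$
Since $P_0(S_k<0)\le\psi(1/2)^k$, both maxima are unchanged when extended over $0,\dots,L$, except on an event of $P_0$-probability $O(\psi(1/2)^n)=o(cd)$. Outside this event, $e^{S_t-S_k}\le\Lambda_LZ_L$ for all $k<t\le L$.

Moreover, $\tilde Ee^{-bS_k}=(\psi(b)/\psi(2b))^k$ decays geometrically, uniformly in $L$. Thus $Z_L$ converges in distribution to some $Z$ and satisfies the conditions of Lemma 5.5(b). For large fixed $x$, that lemma gives
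$$P_0(\tau^P(cx)>L)\ge\epsilon+cd\{\log x-E\log Z+o(1)\}>\epsilon.$$
Hence $\Gamma^P\le E\tau^P(cx)$. The classical bound $E\tau^P(y)=O(y)$ as $y\to\infty$ (Siegmund [18, Chapter X]) now gives $\Gamma^P/\Gamma=O(ca_L)=O(L^{-1/2})$. ∎
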